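\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}

\title{On the Number of Limit Cycles\\of Random Li\'enard Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a polynomial of odd degree $n$ with independent centered Gaussian coefficients. We show that the Li\'enard system $\dot x=y-F(x)$, $\dot y=-x$ has $O(n)$ limit cycles on average. The variances of the odd coefficients are arbitrary, and the variance of each even coefficient is at most a constant times the geometric mean of the two adjacent ones. The average has exact order $\log n$ for Kac polynomials and $\sqrt n$ for Kostlan polynomials. These results give a probabilistic version of Smale's thirteenth problem for Li\'enard equations; they count the cycles in the whole plane and involve no small parameter. For odd $F$, we also prove that the bound conjectured by Lins Neto, de Melo and Pugh holds in expectation.
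\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC) 2020}\\
34C07, 34F05, 60G15

\section{Introduction}

Many self-sustained oscillations in electrical circuits, mechanics and physiology are modeled by an oscillator whose damping depends on its position. The standard form of such a model is the Li\'enard system
\begin{equation}\label{eq:lienard}
\dot x=y-F(x),\qquad \dot y=-x,\qquad F(x)=\sum_{j=1}^n a_jx^j .
\end{equation}
The oscillations correspond to its limit cycles, that is, its isolated periodic orbits. How many of them should we expect?

For weak damping, this is a question about real zeros. Replace $F$ by $\varepsilon F$. When $\varepsilon=0$ the orbits are circles, and for small $\varepsilon$ a limit cycle appears near the circle of radius $r$ whenever $r$ is a simple positive zero of
\[
\sum_{j\text{ odd}}a_jr^{j}\int_0^{2\pi}\cos^{j+1}t\dd t .
\]
This polynomial can have $\lfloor (n-1)/2\rfloor$ positive zeros. In 1977, Lins Neto, de Melo and Pugh~\cite{LMP} conjectured that \eqref{eq:lienard} never has more limit cycles than that. In the thirteenth problem of his list, Smale~\cite{Smale} singled out Li\'enard systems of odd degree as a test case for Hilbert's sixteenth problem. Write $N(F)$ for the number of nonconstant periodic orbits of \eqref{eq:lienard}, which is at least the number of limit cycles.
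\begin{quote}
\emph{Smale's Question}: Is the number of limit cycles of \eqref{eq:lienard}, for $F$ of odd degree $n$, bounded by a polynomial in $n$?
\end{quote}

The conjecture of Lins Neto, de Melo and Pugh is false. Dumortier, Panazzolo and Roussarie~\cite{DPR} found a counterexample of degree seven, and De Maesschalck and Huzak~\cite{DH} obtained $n-2$ limit cycles for every $n\ge6$. In the other direction, Ilyashenko and Panov~\cite{IP} proved an upper bound that is an iterated exponential in $n$ and also depends on the size of the coefficients. A recent preprint~\cite{OAI} announces an ineffective bound, depending on the degree alone, for all planar polynomial fields. Neither result gives a polynomial bound. See~\cite{LZ} for a survey.

The probabilistic study of limit cycles was started by Brudnyi~\cite{Bru1,Bru2}, who bounded their mean number in a fixed disk for small random perturbations of a linear center. Lundberg~\cite[Problem 1.1]{Lun} posed the counting problem for random polynomial fields in general. He proved a lower bound for the Kostlan ensemble, and pointed out the lack of upper bounds for the mean total number of cycles outside perturbative settings. The difficulty lies in nested cycles, which the number of equilibria does not control, and all cycles of \eqref{eq:lienard} are nested. For Li\'enard systems, the closest result is due to Krishnapur, Lundberg and Nguyen~\cite{KLN}. For independent centered coefficients of unit variance, they showed that the mean number of cycles that bifurcate from the center as $\varepsilon\to0$ is asymptotic to $\frac1{2\pi}\log n$. The limit $\varepsilon\to 0$ reduces the count to the zeros of the polynomial above, and no such reduction is available for $\varepsilon=1$.

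In this paper we treat \eqref{eq:lienard} with no small parameter. Our first theorem answers Smale's question on average, with a linear bound. It is followed by sharp orders for the two classical ensembles, by the estimate behind these upper bounds, and by a sparse bound for symmetric equations.

\begin{theo}\label{theo:linear}
Let $n\ge3$ be odd and $K\ge1$. Let $a_1,\dots,a_n$ be independent centered Gaussian variables whose standard deviations $\beta_j$ satisfy
\begin{equation}\label{eq:balanced}
\beta_j>0\quad\text{for odd }j,\qquad 0\le\beta_j\le K\sqrt{\beta_{j-1}\beta_{j+1}}\quad\text{for even }j.
\end{equation}
Then almost surely every periodic orbit of \eqref{eq:lienard} is a hyperbolic limit cycle, and
\[
\E N(F)\le C_K\,n,
\]
where $C_K$ depends only on $K$.
\end{theo}

\begin{remark}
The order $n$ is optimal, by Proposition~\ref{prop:sharp}. We make no claim about the worst case in Smale's question. We also do not know whether the dependence on $K$ can be removed.
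\end{remark}

\subsection{The Kac and Kostlan Ensembles}

For the two most studied choices of variances, the average is far below $n$. The proof is in Section~\ref{sec:ensembles}.

\begin{theo}\label{theo:ensembles}
There are absolute constants $c,C>0$ such that the following holds for all sufficiently large odd $n$, with $a_1,\dots,a_n$ independent centered Gaussian variables.
\begin{enumerate}
\item[(1)] If every $a_j$ has variance $1$, then $c\log n\le \E N(F)\le C\log n$.
\item[(2)] If every $a_j$ has variance $\binom nj$, then $c\sqrt n\le \E N(F)\le C\sqrt n$.
\end{enumerate}
\end{theo}

\subsection{The Main Estimate in Full Detail}

It is convenient to work with the damping $f=F'$. We write
\begin{equation}\label{eq:f}
f(x)=f_\xi(x)=\sum_{j=0}^{n-1}\sigma_j\xi_jx^j,\qquad \sigma_j=(j+1)\beta_{j+1},
\end{equation}
with $\xi$ a standard Gaussian vector in $\R^n$. For $r>0$, put
\begin{equation}\label{eq:profile}
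S^2=\sum_j\sigma_j^2r^{2j},\qquad p_j=\frac{\sigma_j^2r^{2j}}{S^2},\qquad
\kappa=\sum_jjp_j,\qquad \theta^2=\sum_j(j-\kappa)^2p_j .
\end{equation}
Thus $S(r)$ is the typical size of $f(r)$, and $\kappa(r)$ is the typical exponent contributing to it. By the Kac--Rice formula~\cite{EK}, the number $Z(f)$ of positive zeros of $f$ satisfies
\begin{equation}\label{eq:kac}
\E Z(f)=\frac1\pi\int_0^\infty\theta(r)\frac{\mathrm dr}r .
\end{equation}
Finally, let $m(r)=\sum_{j\ge1}\sigma_jr^j$. Our main theorem compares the number of limit cycles with $Z(f)$.

\begin{theo}\label{theo:main}
Under the hypotheses of Theorem~\ref{theo:linear},
\[
\E N(F)\le C_K\Bigl(1+\min\{n,\sigma_0^{-1}\}+\E Z(f)+\cI\Bigr),
\]
where
\[
\cI=\int_0^\infty\min\{1,m(r)^2\}\,\frac{(1+\kappa(r))^{3/2}}{S(r)}\,\frac{\mathrm dr}r\le 6n .
\]
\end{theo}

\subsection{Random Symmetric Equations with Few Monomials}

System \eqref{eq:lienard} is equivalent to the case $g(x)=x$ of
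\begin{equation}\label{eq:second}
\ddot x+f(x)\dot x+g(x)=0 .
\end{equation}
When $f$ is even and $g$ is odd, we obtain an explicit bound that does not involve the degree and does not need Gaussian coefficients. For a probability density $\rho$ on $\R$, let
\[
\rho^*(a)=\sup_{|a'|\ge|a|}\rho(a'),\qquad M(\rho)=\int_\R\rho^*(a)\dd a .
\]
Note that $M(\rho)=1$ if $\rho$ is even and unimodal.

\begin{theo}\label{theo:symmetric}
Let $g$ be an odd $C^1$ function that is positive on $(0,\infty)$. Let $f=\sum_{j=1}^sc_jx^{\alpha_j}$, where $0\le\alpha_1<\dots<\alpha_s$ are even integers and the $c_j$ are independent with densities $\rho_j$. Then the expected number of periodic orbits of \eqref{eq:second} is at most
\[
(s-1)\max_jM(\rho_j).
\]
In particular, it is at most $s-1$ for centered Gaussian coefficients of any positive variances.
\end{theo}

An odd polynomial $F$ of degree $n$ has at most $(n+1)/2$ monomials. So for odd Gaussian $F$ we get $\E N(F)\le(n-1)/2$, exactly the bound of Lins Neto, de Melo and Pugh. The theorem also applies near any given equation.

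\begin{cor}\label{cor:smoothed}
Let $g$ be as above, and let $f$ be any even polynomial with $s$ monomials. Multiply its coefficients by independent random variables, uniform on $[1-\delta,1+\delta]$, where $\delta>0$. The resulting equation has at most $(s-1)(1+1/\delta)$ periodic orbits on average.
\end{cor}

Both statements are proved in Section~\ref{sec:symmetric}.

\subsection{Overview of the Proof}

Adding a nonnegative polynomial to $f$ turns the vector field in the same direction everywhere. By the principle of rotated vector fields, due to Duff~\cite{Duff}, at most one member of such a family has a periodic orbit through a given point. This leads to a Rice formula for limit cycles, although the return map is neither explicit nor Gaussian.

We estimate the integrand in two ways. For cycles with small damping, we cut the range of amplitudes into intervals on which one weighted monomial dominates. Erg\"ur, Telek and Tonelli-Cueto~\cite{ETT} used this decomposition to bound Rice integrals of random sparse polynomial systems independently of the variances; see also~\cite{Bur}. For the other cycles the multiplier can be huge, and we do not try to control it. Instead, we use the fact that attracting and repelling cycles alternate. It then suffices to count the zeros of $f$ and the repelling cycles whose damping is nonnegative at their rightmost point. For these cycles, a short arc of the orbit already bounds the integrand.

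The lower bounds use trapping regions, as in~\cite{Lun}. The symmetric bound rests on a monotonicity property of the widths of nested cycles.

\subsection*{Organization}
Section~\ref{sec:rice} contains the Rice formula. Theorems~\ref{theo:main} and~\ref{theo:linear} are proved in Section~\ref{sec:main}. Section~\ref{sec:ensembles} treats the Kac and Kostlan ensembles, and Section~\ref{sec:symmetric} the symmetric equations.

\section{A Rice Formula for Limit Cycles}\label{sec:rice}

Let $f$ be a polynomial and $g$ a $C^1$ function with $xg(x)>0$ for $x\neq0$. We study \eqref{eq:second} in the phase plane:
\begin{equation}\label{eq:phase}
\dot x=v,\qquad \dot v=-f(x)v-g(x).
\end{equation}
For $g(x)=x$, the substitution $y=v+F(x)$ gives \eqref{eq:lienard}. Periodic orbits are always understood to be nonconstant.

The origin is the only equilibrium, so every periodic orbit surrounds it. Both open halves of the $x$-axis are transversal to the field. A periodic orbit therefore meets them once each, at points $(r,0)$ and $(-\ell,0)$. Over $(-\ell,r)$ it consists of two graphs $v_-(x)<0<v_+(x)$, with
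\begin{equation}\label{eq:graphs}
v_\pm'=-f-g/v_\pm .
\end{equation}

For the orbit starting at $(r,0)$, with $r>0$, let $T$ and $(P,0)$ be the time and the point of its first return to the positive $x$-axis, when they exist. Put
\[
\omega(t)=\exp\int_0^tf(x(t'))\dd t' .
\]
A periodic orbit has multiplier $1/\omega(T)$. It is hyperbolic if $\omega(T)\ne1$, and it is then attracting if $\omega(T)>1$ and repelling if $\omega(T)<1$. Since $v^2/2+\int_0^xg$ has derivative $-fv^2$, every periodic orbit satisfies
\begin{equation}\label{eq:energy}
\int_0^Tf(x)v^2\dd t=0 .
\end{equation}

Now take $g(x)=x$ and $f=f_\xi$ as in \eqref{eq:f}. Let $\cP$ be the set of pairs $(r,\xi)$ for which the orbit through $(r,0)$ is periodic. Call a unit vector $b\in\R^n$ \emph{positive} if the polynomial $f_b$ is nonzero and nonnegative on $\R$. For example, $(1,0,\dots,0)$ is positive. For positive $b$ and $(r,\xi)\in\cP$, define
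\[
Q_b(r,\xi)=\frac{r^2\,|\omega(T)-1|}{\int_0^Tf_b(x)\,v^2\omega\dd t}.
\]
We write $\varphi$ for the standard Gaussian density on $\R$.

\begin{theo}[Rice formula]\label{theo:rice}
Almost surely all periodic orbits are hyperbolic. Moreover, choose a positive vector $b=b(r)$ for each $r>0$. Then, for every Borel set $\cB\subseteq\cP$,
\[
\E\,\#\{r:(r,\xi)\in\cB\}=\int_0^\infty\E_\eta\Bigl[\varphi(\lambda)\,(\mathbf 1_{\cB}\,Q_b)(r,\eta+\lambda b)\Bigr]\frac{\mathrm dr}r .
\]
Here $\eta$ is a standard Gaussian vector in $b^\perp$, and $\lambda$ is the unique number with $(r,\eta+\lambda b)\in\cP$. The expression in brackets is zero if there is no such number.
\end{theo}

For a function $A$ on $\R^n$, let $\|A\|=(\E A(\xi)^2)^{1/2}$. We use the formula through the following corollary.

\begin{cor}\label{cor:rice}
Suppose that $Q_{b(r)}(r,\xi)\le\sum_iA_{i,r}(\xi)B_{i,r}(\xi)$ on $\cB$, where the sum is finite and each $A_{i,r}$ and $B_{i,r}$ is a seminorm or a nonnegative constant, depending measurably on $r$. Then
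\[
\E\,\#\{r:(r,\xi)\in\cB\}\le\int_0^\infty\sum_i\|A_{i,r}\|\,\|B_{i,r}\|\,\frac{\mathrm dr}r .
\]
\end{cor}

The proof needs two classical facts about rotated fields~\cite{Duff,Perko}. We prove them in the form that we need, for general $g$.

\begin{prop}\label{prop:rotation}
Let $u$ be a nonzero polynomial that is nonnegative on $\R$, and consider \eqref{eq:phase} with damping $f+\lambda u$.
\begin{enumerate}
\item[(1)] Periodic orbits belonging to different values of $\lambda$ are disjoint.
\item[(2)] At a periodic orbit,
\[
\partial_rP=\frac1{\omega(T)},\qquad \partial_\lambda P=-\frac1{g(r)\omega(T)}\int_0^Tu(x)v^2\omega\dd t<0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:rice}]
By transversality, $D(r,\xi)=P-r$ is defined and smooth on an open set, and $\cP=\{D=0\}$. By Proposition~\ref{prop:rotation}(2), the derivative $\partial_bD$ in a positive direction does not vanish on $\cP$, and
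\begin{equation}\label{eq:slope}
|\partial_rD|/|\partial_bD|=Q_b/r .
\end{equation}
So $\cP$ is a smooth hypersurface. The projection $\cP\to\R^n$ has Jacobian $|\partial_rD|/|\nabla D|$, which vanishes exactly at the nonhyperbolic orbits. Sard's theorem gives the first claim.

The gradient of the function $r$ along $\cP$ has length $|\nabla_\xi D|/|\nabla D|$. Let $\varphi_n$ be the density of $\xi$, and let $\cB_r$ be the slice of $\cB$ at $r$. The area and coarea formulas give
\[
\E\,\#\{r:(r,\xi)\in\cB\}=\int_{\cB}\varphi_n\frac{|\partial_rD|}{|\nabla D|}
=\int_0^\infty\left(\int_{\cB_r}\varphi_n\frac{|\partial_rD|}{|\nabla_\xi D|}\right)\mathrm dr ,
\]
where $\cB$ and $\cB_r$ carry their surface measures. The orthogonal projection of $\cB_r$ to $b^\perp$ is injective by Proposition~\ref{prop:rotation}(1), and its Jacobian is $|\partial_bD|/|\nabla_\xi D|$. Change variables in the inner integral, and use \eqref{eq:slope} together with $\varphi_n(\eta+\lambda b)=\varphi_{n-1}(\eta)\varphi(\lambda)$.
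\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rice}]
Let $A$ be a seminorm. The components of $\xi$ in $b^\perp$ and in $\R b$ are conditional expectations of $\xi$. Jensen's inequality therefore gives $\E A(\eta)^2\le\|A\|^2$ and $A(b)^2\le\|A\|^2$. Since $(1+\lambda^2)\varphi(\lambda)\le1/2$,
\[
\E_\eta\sup_\lambda\varphi(\lambda)A(\eta+\lambda b)^2\le\tfrac12\bigl(\E A(\eta)^2+A(b)^2\bigr)\le\|A\|^2 .
\]
The bound $\|A\|^2$ also holds when $A$ is constant. Now apply the Cauchy--Schwarz inequality in Theorem~\ref{theo:rice}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rotation}]
(1) Let $X,\tilde X$ be the fields for $\lambda<\tilde\lambda$. Let $\Gamma,\tilde\Gamma$ be periodic orbits of these fields, bounding closed regions $\Omega,\tilde\Omega$. We use Nagumo's criterion: a closed set is forward invariant under a $C^1$ field that lies in its tangent cone at each boundary point. The difference $\tilde X-X=(0,-(\tilde\lambda-\lambda)uv)$ is zero or points vertically towards the $x$-axis. Hence $\Omega$ is forward invariant under $\tilde X$, and $\tilde\Omega$ is forward invariant under $-X$. If the two orbits meet, it follows that $\tilde\Gamma\subset\Omega$ and $\Gamma\subset\tilde\Omega$, so that $\Gamma=\tilde\Gamma$. Then \eqref{eq:graphs} forces $u=0$, a contradiction.

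(2) Vary $r$ and $\lambda$ at rates $r_1$ and $\lambda_1$, and let $\zeta(t)$ be the resulting first variation of the solution. The field has divergence $-\dot\omega/\omega$, so the variational equation gives
\[
\frac{\mathrm d}{\mathrm dt}\bigl(\omega\det(X,\zeta)\bigr)=-\lambda_1uv^2\omega .
\]
The determinant equals $g(r)r_1$ at time $0$, and $g(r)(r_1\partial_rP+\lambda_1\partial_\lambda P)$ at time $T$. Integrating proves both formulas.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

In this section $g(x)=x$, and the constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $K$. Hypothesis \eqref{eq:balanced} gives
\begin{equation}\label{eq:balanced2}
\sigma_j>0\quad\text{for even }j,\qquad\sigma_j\le2K\sqrt{\sigma_{j-1}\sigma_{j+1}}\quad\text{for odd }j .
\end{equation}
Along every orbit we have
\begin{equation}\label{eq:vomega}
\frac{\mathrm d}{\mathrm dt}(v\omega)=-x\omega .
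\end{equation}

Let $\chi(r)=\sum_{j\ge1}\sigma_j|\xi_j|r^j$. This is a seminorm in $\xi$, with $\|\chi(r)\|\le m(r)$. We call $r$ \emph{small} if $m(r)\le1$ and $\chi(r)\le1/4$, and \emph{large} otherwise. For each $\xi$, the large values of $r$ form a half-line. The theorem follows from two propositions.

\begin{prop}\label{prop:small}
The number $N_{\mathrm s}$ of periodic orbits with $r$ small and $\ell\le r$ satisfies
\[
\E N_{\mathrm s}\lesssim1+\min\{n,\sigma_0^{-1}\}.
\]
\end{prop}

\begin{prop}\label{prop:large}
The number $N_{\mathrm l}$ of periodic orbits with $r$ large satisfies
\[
\E N_{\mathrm l}\lesssim1+\E Z(f)+\cI .
\]
\end{prop}

The second proposition uses two lemmas. One compares a random polynomial with a single power of $x$, and the other bounds the denominator of $Q_b$.

\begin{lem}\label{lem:power}
Let $h=\sum_j\sigma_j\xi_jx^j$ be a Gaussian polynomial with arbitrary $\sigma_j\ge0$, not all zero. Fix $r>0$, define $S,\kappa,\theta$ by \eqref{eq:profile}, and let $\Delta_r=\max_{0\le x\le r}|xh'(x)-\kappa h(x)|$. Then $\Delta_r$ is a seminorm in $\xi$ with $\|\Delta_r\|\le2\theta S$, and
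\[
\bigl|h(x)-h(r)(x/r)^\kappa\bigr|\le\Delta_r\min\{\log(r/x),1/\kappa\}\qquad(0<x\le r).
\]
\end{lem}

\begin{lem}\label{lem:arc}
Suppose that the orbit through $(r,0)$ is periodic. Let $u$ be a polynomial that is nonnegative on $\R$, and let $\Delta,k\ge0$ satisfy
\[
f(x)\ge-\Delta\log(r/x),\qquad u(x)\ge u(r)(x/r)^k\qquad(0<x\le r).
\]
Then
\[
\int_0^Tu(x)v^2\omega\dd t\gtrsim\frac{r^2u(r)}{\Delta+(1+k)^{3/2}} .
\]
\end{lem}

\begin{proof}[Proof of Theorems~\ref{theo:main} and~\ref{theo:linear}]
The reflection $(x,v)\mapsto(-x,-v)$ exchanges $r$ and $\ell$, and replaces $f(x)$ by $f(-x)$. It changes neither the law of $f$ nor the function $\chi$. Sorting the periodic orbits according to whether $\max\{r,\ell\}$ is small or large, we get
\[
\E N(F)\le2\,\E N_{\mathrm s}+2\,\E N_{\mathrm l}.
\]
The two propositions now give the estimate for $\E N(F)$ in Theorem~\ref{theo:main}.

To bound $\cI$, put $S_1=(S^2-\sigma_0^2)^{1/2}$ and $\kappa_1=rS_1'/S_1$. The function $S_1$ increases from $0$ to $\infty$. We have $1\le\kappa_1\le n$ and $\kappa\le\kappa_1$, and $m^2\le nS_1^2$ by the Cauchy--Schwarz inequality. Thus $(1+\kappa)^{3/2}\le3\sqrt n\,\kappa_1$. Substituting $z=S_1(r)$, we obtain
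\[
\cI\le3\sqrt n\int_0^\infty\min\{1,nz^2\}\frac{\mathrm dz}{z^2}=6n .
\]
Since $Z(f)\le n-1$ almost surely, the bound in Theorem~\ref{theo:linear} follows. Hyperbolicity was shown in Theorem~\ref{theo:rice}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Consider a periodic orbit with $r$ small and $\ell\le r$, and write $\chi=\chi(r)$.

\emph{The shape of the orbit.} By \eqref{eq:energy}, $f$ vanishes somewhere in $[-r,r]$. On this interval $|f-f(0)|\le\chi$, and so $|f|\le2\chi\le1/2$. The clockwise angular velocity is
\[
1+\frac{f(x)\,xv}{x^2+v^2}\ge\frac34 .
\]
Hence $T\le8\pi/3$, and on $[0,T]$ we have $\omega\asymp1$ and $|\omega-1|\lesssim\chi$.

By \eqref{eq:vomega}, $\frac{\mathrm d}{\mathrm dt}(v^2\omega^2)=-\omega^2\frac{\mathrm d}{\mathrm dt}(x^2)$. In each quadrant $x^2$ is monotone along the orbit, and we integrate from the point where $v=0$. This gives $v^2\asymp r^2-x^2$ for $x\ge0$, and $v^2\asymp\ell^2-x^2\le r^2-x^2$ for $x\le0$. Since $v^2\dd t=|v|\,|\mathrm dx|$, it follows that, uniformly in $j\ge0$,
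\begin{equation}\label{eq:moments}
\int_0^T|x|^jv^2\dd t\asymp\int_0^rx^j\sqrt{r^2-x^2}\dd x\asymp r^{j+2}(1+j)^{-3/2}.
\end{equation}

\emph{The dominant monomial.} Put $W_j(r)=\sigma_jr^j(1+j)^{-3/2}$. Let $k=k(r)$ be the least even index maximizing $W_k(r)$ among even indices, and set $W=W_k$. We take for $b(r)$ the coordinate vector of index $k$, so that $f_b=\sigma_kx^k$.

Direct differentiation gives
\[
\frac{\mathrm d}{\mathrm dt}\Bigl(\bigl(x^2+xf(x)v+v^2\bigr)\omega\Bigr)=xf'(x)v^2\omega .
\]
Integrating this identity and using \eqref{eq:energy}, we find
\[
r^2(\omega(T)-1)=\int_0^T(xf'-kf)v^2\omega\dd t+k\int_0^Tfv^2(\omega-1)\dd t .
\]
Write $z_j=|\xi_j|W_j/W$ and $U=\sum_j|j-k|z_j$. Then \eqref{eq:moments} gives
\[
Q_b\lesssim U+k\chi\sum_jz_j .
\]

We claim that
\begin{equation}\label{eq:absorb}
k\chi\sum_jz_j\le2U+r\chi'(r)\sum_jz_j .
\end{equation}
This is trivial for $k=0$, so let $k\ge2$. For $j<k/2$ we have $k\chi\le|j-k|$, and these indices contribute at most $U$ to the left-hand side. For the others, use
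\[
\sigma_kr^kz_j=\sigma_j|\xi_j|r^j\left(\frac{1+k}{1+j}\right)^{3/2}.
\]
Applied to $j<k$, this identity gives $k\chi\le r\chi'(r)+\sigma_kr^kU$. Applied to $j\ge k/2$, it gives $\sigma_kr^k\sum_{j\ge k/2}z_j\le3\chi\le1$. So the indices $j\ge k/2$ contribute at most $r\chi'(r)\sum_jz_j+U$, which proves \eqref{eq:absorb}.

\emph{Integration.} Define $r_0$ by $m(r_0)=1$. The quantities $U$, $r\chi'(r)$ and $\sum_jz_j$ are seminorms in $\xi$, and $\|r\chi'(r)\|\le rm'(r)$. By Corollary~\ref{cor:rice},
\[
\E N_{\mathrm s}\lesssim\sum_j\int_0^{r_0}\bigl(|j-k(r)|+rm'(r)\bigr)\frac{W_j}W\,\frac{\mathrm dr}r .
\]
Let $R_j$ be the supremum of $W_j/W$ on $(0,r_0]$. As a function of $\log r$, the quantity $\log(W_j/W)$ is concave and piecewise linear, with slope $j-k(r)$. The term with $|j-k(r)|$ thus integrates to the total variation of the unimodal function $W_j/W$, which is at most $2R_j$. The term with $rm'(r)$ integrates to at most $R_j$. Therefore $\E N_{\mathrm s}\lesssim\sum_jR_j$.

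By \eqref{eq:balanced2} and the log-convexity of $(1+j)^{-3/2}$, every $R_j$ is at most $2K$. So $\sum_jR_j\le2Kn$. Also $W\ge W_0=\sigma_0$, which gives $\sum_jR_j\le1+m(r_0)/\sigma_0=1+1/\sigma_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
We may assume that all periodic orbits are hyperbolic. Call one \emph{exceptional} if $r$ is large and the orbit is either repelling with $f(r)\ge0$ or attracting with $f(r)\le0$. Let $N_{\mathrm e}$ be the number of exceptional orbits.

\emph{Reduction to exceptional orbits.} The annulus between two periodic orbits is compact and invariant, and contains no equilibrium. By the Poincar\'e--Bendixson theorem, the return map is defined on the whole segment where this annulus meets the positive $x$-axis. Its fixed points there are hyperbolic. Hence they are finite in number, and they are alternately attracting and repelling.

If two adjacent periodic orbits with large $r$ are both not exceptional, then $f$ has opposite signs at their rightmost points, and so it has a zero between these points. Each exceptional orbit belongs to at most two adjacent pairs. Thus
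\begin{equation}\label{eq:alternation}
N_{\mathrm l}\le1+Z(f)+2N_{\mathrm e}.
\end{equation}
The map $(x,v,t)\mapsto(x,-v,-t)$ replaces $f$ by $-f$, preserves $r$ and $\chi$, and exchanges the two kinds of exceptional orbits. It is therefore enough to count the repelling ones.

\emph{The choice of direction.} Let $S_{\mathrm{ev}}^2=\sum_{j\text{ even}}\sigma_j^2r^{2j}$. By \eqref{eq:balanced2} and the arithmetic--geometric mean inequality, $S^2\le(1+4K^2)S_{\mathrm{ev}}^2$. Put $b_j=\sigma_jr^j/S_{\mathrm{ev}}$ for even $j$, and $b_j=0$ for odd $j$. Then $b$ is a positive unit vector and $f_b(r)=S_{\mathrm{ev}}$. By Jensen's inequality, for $x>0$,
\[
f_b(x)=S_{\mathrm{ev}}\sum_jb_j^2(x/r)^j\ge f_b(r)(x/r)^k,\qquad\text{where } k=\sum_jjb_j^2\lesssim\kappa .
\]

\emph{Integration.} On a repelling exceptional orbit we have $0<\omega(T)<1$, so the numerator of $Q_b$ is at most $r^2$. Since $f(r)\ge0$, Lemma~\ref{lem:power} gives $f(x)\ge-\Delta_r\log(r/x)$ on $(0,r]$. Lemma~\ref{lem:arc} then yields
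\[
Q_b\lesssim\frac{\Delta_r}S+\frac{(1+\kappa)^{3/2}}S .
\]
If $m(r)\le1$, then $\chi(r)>1/4$ because $r$ is large, and we may multiply the last term by $16\chi(r)^2$. By Corollary~\ref{cor:rice} and \eqref{eq:kac},
\[
\E N_{\mathrm e}\lesssim\int_0^\infty\theta\,\frac{\mathrm dr}r+\cI=\pi\,\E Z(f)+\cI .
\]
Together with \eqref{eq:alternation}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:power}]
By Abel summation, for $0\le x\le r$ the value $xh'(x)-\kappa h(x)$ is a convex combination of the partial sums of $\sum_j(j-\kappa)\sigma_jr^j\xi_j$. These form a martingale whose last term has variance $\theta^2S^2$. Doob's inequality gives $\|\Delta_r\|\le2\theta S$. Integrating the derivative of $y^{-\kappa}h(y)$ from $x$ to $r$, we get
\[
\bigl|h(x)-h(r)(x/r)^\kappa\bigr|\le\Delta_r\int_x^r(x/y)^\kappa\frac{\mathrm dy}y .
\]
The last integral is at most $\log(r/x)$, and also at most $1/\kappa$.
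\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:arc}]
Put $\tau=\frac12\bigl(\Delta+(1+k)^{3/2}\bigr)^{-1/3}$, so that $4\tau^2(1+k)\le1$ and $8\tau^3\Delta\le1$. On the interval $J=[(1-2\tau^2)r,r]\subseteq[r/2,r]$ we have $\log(r/x)\le4\tau^2$. Therefore $f\ge-1/\tau$ and $u\ge u(r)/3$ on $J$.

As long as $t\le\tau$ and $x$ has stayed in $J$, we have $\omega(t')\le3\omega(t)$ for $0\le t'\le t$. By \eqref{eq:vomega},
\[
0\le-v(t)=\frac1{\omega(t)}\int_0^tx\omega\dd t'\le3rt ,
\]
and so $r-x(t)\le\frac32r\tau^2$. Thus $x$ cannot leave $J$ during $[0,\tau]$. In particular $\tau<T$, and $\omega\ge1/3$ on $[0,\tau]$.

Let $G(t)=\int_0^t\omega\dd t'$. The formula for $v$ shows that $v^2\omega\ge r^2G^2/(4G')$ on $[0,\tau]$. By the Cauchy--Schwarz inequality,
\[
\frac{\tau^2}4\le\int_{\tau/2}^\tau\frac{G^2}{G'}\dd t\int_{\tau/2}^\tau\frac{G'}{G^2}\dd t
\le\frac1{G(\tau/2)}\int_{\tau/2}^\tau\frac{G^2}{G'}\dd t .
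\]
Since $G(\tau/2)\ge\tau/6$, we obtain $\int_0^\tau uv^2\omega\dd t\ge r^2u(r)\tau^3/288$. The integrand is nonnegative on the rest of the orbit.
\end{proof}

\section{Limit Cycles in the Kac and Kostlan Ensembles}\label{sec:ensembles}

The upper bounds in Theorem~\ref{theo:ensembles} are computations with Theorem~\ref{theo:main}. For the lower bounds, let $Y\ge2r>0$. We say that $F$ \emph{traps at $(r,Y)$} if
\[
F(r)\ge Y,\qquad F(-r)\le-Y,\qquad F\ge-Y/2\text{ on }[0,r],\qquad F\le Y/2\text{ on }[-r,0].
\]

\begin{prop}\label{prop:trap}
Suppose that $F$ traps at $(r,Y)$ and $-F$ traps at $(r',Y')$, with $Y<Y'$. Then \eqref{eq:lienard} has a periodic orbit that meets the segment $\{0\}\times[Y,Y']$.
\end{prop}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{theo:ensembles}]
Both ensembles satisfy \eqref{eq:balanced} with $K=2$, and both have $\sigma_0\ge1$. It remains to estimate $\E Z(f)$ and $\cI$.

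(1) Here $\sigma_j=j+1$. For $r\ne1$, put $z=\min\{r,1/r\}$ and $L=\min\{n,1/(1-z)\}$. We use the elementary estimate
\[
\sum_{i=0}^{n-1}(i+1)^qz^{2i}\asymp L^{q+1}\qquad(q=0,1,\dots,4).
\]
For $r<1$, it gives $S^2\asymp L^3$, $1+\kappa\lesssim L$ and $\theta^2\le\sum_jj^2p_j\lesssim z^2L^2$. For $r>1$, the weight $p_{n-1-i}$ is proportional to $(n-i)^2z^{2i}$, and these numbers have sum $\asymp n^2L$. So again $\theta^2\le\sum_ii^2p_{n-1-i}\lesssim z^2L^2$. By \eqref{eq:kac},
\[
\E Z(f)\lesssim\int_0^1L\dd z\lesssim\log n .
\]
For $r>1$ we also have $1+\kappa\le n$ and $S\gtrsim rn^{3/2}$. Thus $(1+\kappa)^{3/2}/S\lesssim\min\{1,1/r\}$ for all $r$. Since $m(r)\lesssim r$ for $r\le1/2$, we get $\cI\lesssim1$.

(2) Here $S^2=n(1+r^2)^{n-2}(1+nr^2)$. From $\kappa=rS'/S$ and $\theta^2=r\kappa'/2$ we obtain
\[
\kappa=\frac{(n-2)r^2}{1+r^2}+\frac{nr^2}{1+nr^2},\qquad
\theta^2=\frac{(n-2)r^2}{(1+r^2)^2}+\frac{nr^2}{(1+nr^2)^2}.
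\]
By \eqref{eq:kac}, $\E Z(f)\le(\sqrt{n-2}+1)/2$. The inequality $\log(1+r^2)\ge r^2/(1+r^2)$ gives $(1+r^2)^{n-2}\ge e^{\kappa-1}$, and hence
\[
(1+\kappa)^{3/2}/S\lesssim n^{-1/2}\min\{1,1/r\}.
\]
Finally, $m(r)\le\sum_{j\ge1}(j+1)n^{(j+1)/2}r^j\lesssim nr$ for $r\le1/n$. So $\cI\lesssim n^{-1/2}\log n\lesssim1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{theo:ensembles}]
In this proof, $S,p_j,\kappa,\theta$ denote the quantities \eqref{eq:profile} formed from the coefficients of $F$ itself. Let $F_{\mathrm{od}}$ and $F_{\mathrm{ev}}$ be the odd and even parts of $F$, which are independent. We will find radii $r_1<\dots<r_H$ such that, for large $n$ and uniformly in $i$:
\begin{enumerate}
\item[(a)] $S(r_i)\ge2r_i$, and $\theta(r_i)/\kappa(r_i)\to0$ as $n\to\infty$;
\item[(b)] $F_{\mathrm{od}}(r_i)$ has variance at least $S(r_i)^2/3$, and its correlation with $F_{\mathrm{od}}(r_{i+1})$ lies in $[0,9/10]$.
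\end{enumerate}

Assume this for the moment. By (b), the event
\[
F_{\mathrm{od}}(r_i)\ge3S(r_i),\qquad F_{\mathrm{od}}(r_{i+1})\le-3S(r_{i+1})
\]
has probability at least an absolute constant $c_0>0$. Independently of it, $|F_{\mathrm{ev}}|\le2S$ at both radii with probability at least $1/2$, by Chebyshev's inequality. Now apply Lemma~\ref{lem:power} to $F(x)$ and to $F(-x)$. By (a), with probability $1-o(1)$,
\[
\bigl|F(\pm x)-F(\pm r)(x/r)^{\kappa(r)}\bigr|\le S(r)/2\qquad\text{for }r\in\{r_i,r_{i+1}\},\ 0\le x\le r .
\]
When these three events occur, $F$ traps at $(r_i,S(r_i))$ and $-F$ traps at $(r_{i+1},S(r_{i+1}))$. By Proposition~\ref{prop:trap}, a periodic orbit meets $\{0\}\times[S(r_i),S(r_{i+1})]$ with probability at least $c_0/3$. For odd $i$ these segments are disjoint, and a periodic orbit meets the positive $y$-axis only once. Hence
\[
\E N(F)\ge\frac{c_0}3\lfloor H/2\rfloor .
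\]

(1) Take $r_i=e^{h_i}$, with $h_i=4^in^{-1/2}$, for all $i\ge1$ such that $h_i\le n^{-1/4}$. Then $H\asymp\log n$, and $S(r_i)\ge r_i^n\ge2r_i$. Under the weights $p_j$, the variable $n-j$ is a truncated geometric variable with ratio $e^{-2h_i}$. Its mean and standard deviation are $O(\sqrt n)$, which gives (a).

Each even term of $F(r_i)$ has smaller variance than the next odd term, so $F_{\mathrm{od}}$ carries at least half of the variance. For $h,h'\in[n^{-1/2},n^{-1/4}]$, summing a geometric series gives
\[
\E\,F_{\mathrm{od}}(e^h)F_{\mathrm{od}}(e^{h'})=(1+o(1))\frac{e^{n(h+h')}}{2(h+h')} .
\]
The correlation in (b) therefore tends to $4/5$.

(2) Take $r_i=\tan\psi_i$, with $\psi_i=\pi/8+in^{-1/2}$, for all $i\ge1$ such that $\psi_i\le\pi/4$. Then $H\asymp\sqrt n$ and $S(r_i)^2=(\cos\psi_i)^{-2n}-1$. The weights $p_j$ form the binomial law with parameters $n$ and $\sin^2\psi_i$, conditioned on $j\ne0$. So $\kappa\asymp n$ and $\theta\lesssim\sqrt n$, which gives (a). Moreover,
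\[
\E\,F_{\mathrm{od}}(\tan\psi)F_{\mathrm{od}}(\tan\psi')=\frac{\cos^n(\psi-\psi')-\cos^n(\psi+\psi')}{2\cos^n\psi\,\cos^n\psi'} .
\]
The share of $F_{\mathrm{od}}$ in the variance tends to $1/2$, and the correlation in (b) tends to $e^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trap}]
Let $\Omega=\Omega_+\cup(-\Omega_+)$, where
\[
\Omega_+=\Bigl\{(x,y):0\le x\le r,\ -Y/2-\sqrt{Y^2/4-x^2}\le y\le Y\Bigr\}.
\]
This is a compact convex neighborhood of the origin, which meets the $y$-axis in $\{0\}\times[-Y,Y]$. On the top side of $\Omega_+$ we have $\dot y\le0$. On its right side, $\dot x=y-F(r)\le0$. On its circular arc,
\[
\frac{\mathrm d}{\mathrm dt}\bigl(x^2+(y+Y/2)^2\bigr)=-2x\bigl(F(x)+Y/2\bigr)\le0 .
\]
The same argument applies to $-\Omega_+$, because $-F(-x)$ also traps at $(r,Y)$. By Nagumo's criterion, $\Omega$ is forward invariant.

The map $(x,y,t)\mapsto(x,-y,-t)$ exchanges the systems defined by $F$ and $-F$. So the hypothesis on $-F$ yields a compact backward invariant set $\Omega'$ that meets the $y$-axis in $\{0\}\times[-Y',Y']$. The backward orbit of $(0,Y')$ stays in $\Omega'\setminus\Omega$. Its limit set contains no equilibrium, so it is a periodic orbit by the Poincar\'e--Bendixson theorem. This orbit surrounds the origin, lies in $\Omega'$ and avoids the interior of $\Omega$. It therefore meets $\{0\}\times[Y,Y']$.
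\end{proof}

\section{Limit Cycles of Random Symmetric Equations}\label{sec:symmetric}

We keep the notation of Theorem~\ref{theo:symmetric}. The map $(x,v)\mapsto(-x,-v)$ sends a periodic orbit to a periodic orbit enclosing the same area. Since distinct periodic orbits are nested, each one is symmetric. Its \emph{width} $w=v_+-v_-$, extended by zero outside $(-r,r)$, is thus an even function. Identity \eqref{eq:energy} says that $\int fw\dd x=0$, that is,
\begin{equation}\label{eq:linearrelation}
\sum_{j=1}^sc_j\mu_j=0,\qquad\text{where }\mu_j=\int_0^\infty x^{\alpha_j}w(x)\dd x>0 .
\end{equation}
The next proposition shows that the ratios of these moments are monotone along nested orbits, even when the damping changes from one orbit to the other.

\begin{prop}\label{prop:width}
Let $\Gamma$ and $\tilde\Gamma$ be periodic orbits of two equations \eqref{eq:second} with the same $g$, and suppose that $\tilde\Gamma$ surrounds $\Gamma$. Then their moments satisfy $\mu_j/\mu_k\le\tilde\mu_j/\tilde\mu_k$ whenever $j>k$.
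\end{prop}

We also show that the Gaussian bound $s-1$ is optimal up to a factor of two. Taking the exponents $0,2,\dots,n-1$ then proves that the order in Theorem~\ref{theo:linear} is optimal.

\begin{prop}\label{prop:sharp}
Let $g(x)=x$, and fix the exponents $\alpha_j$. For independent centered Gaussian $c_j$, the supremum over all variances of the expected number of periodic orbits is at least $(s-1)/2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:symmetric}]
If $s=1$, then \eqref{eq:linearrelation} almost surely has no solution. So let $s\ge2$. Say that $k$ is a \emph{median} of a periodic orbit if
\[
\Bigl|\sum_{j>k}|c_j|\mu_j-\sum_{j<k}|c_j|\mu_j\Bigr|\le|c_k|\mu_k .
\]
Every periodic orbit has a median: take the first $k$ for which $\sum_{j\le k}|c_j|\mu_j$ reaches half of the full sum.

Fix $k$, and condition on the $c_j$ with $j\ne k$. Let $J$ be the set of $r>0$ such that the orbit through $(r,0)$ is periodic for some value $\lambda(r)$ of $c_k$. Apply Proposition~\ref{prop:rotation} with $u=x^{\alpha_k}$. By its first part, $\lambda(r)$ is unique, and the orbits obtained for different $r\in J$ are nested in the order of $r$. By its second part and the implicit function theorem, $J$ is open and $\lambda$ is $C^1$ on $J$.

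Regard the $\mu_j$ as functions on $J$. By \eqref{eq:linearrelation}, $\lambda=-\sum_{j\ne k}c_j\mu_j/\mu_k$. We compare it with
\[
V=\sum_{j>k}|c_j|\frac{\mu_j}{\mu_k}-\sum_{j<k}|c_j|\frac{\mu_j}{\mu_k}.
\]
By Proposition~\ref{prop:width}, the ratio $\mu_j/\mu_k$ is nondecreasing on $J$ for $j>k$ and nonincreasing for $j<k$. Hence $V$ is nondecreasing on the whole of $J$, and $|\lambda'|\le V'$ almost everywhere.

The index $k$ is a median exactly when $|V|\le|\lambda|$, and in that case $\rho_k(\lambda)\le\rho_k^*(V)$. By the area formula, the conditional expectation of the number of periodic orbits with median $k$ is
\[
\int_{J\cap\{|V|\le|\lambda|\}}\rho_k(\lambda)\,|\lambda'|\dd r\le\int_J\rho_k^*(V)\,V'\dd r\le M(\rho_k).
\]
The last step uses the monotonicity of $V$. If $k=1$ or $k=s$, then $V$ does not change sign, and the bound improves to $M(\rho_k)/2$. Summing over $k$ proves the theorem.
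\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
By \eqref{eq:graphs}, the damping cancels from the derivative of the width:
\[
\frac{w'}w=-\frac g{v_+|v_-|}\qquad\text{on }[0,r).
\]
On this interval $g\ge0$, $\tilde v_+\ge v_+$ and $|\tilde v_-|\ge|v_-|$. So $\tilde w/w$ is nondecreasing there. Since $w$ vanishes beyond $r$, we get $w(x)\tilde w(y)\ge w(y)\tilde w(x)$ for all $0\le x<y$. The Cauchy--Binet formula for integrals now gives
\[
\mu_k\tilde\mu_j-\mu_j\tilde\mu_k=\iint_{0<x<y}\bigl(x^{\alpha_k}y^{\alpha_j}-x^{\alpha_j}y^{\alpha_k}\bigr)\bigl(w(x)\tilde w(y)-w(y)\tilde w(x)\bigr)\dd x\dd y\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $c_j=\varepsilon\Lambda^{-\alpha_j^2}\xi_j$, with independent standard Gaussian $\xi_j$ and $\Lambda>1$. On any compact interval of radii, the return map is defined for small $\varepsilon$. By the variational formula in Proposition~\ref{prop:rotation}(2),
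\[
P-r=-\varepsilon r\sum_j\Lambda^{-\alpha_j^2}\xi_jr^{\alpha_j}\int_0^{2\pi}\cos^{\alpha_j}t\,\sin^2t\dd t+O(\varepsilon^2).
\]
The integrals are positive. At $r_i=\Lambda^{2\alpha_i}$, the $j$th summand carries the factor $\Lambda^{\alpha_i^2-(\alpha_j-\alpha_i)^2}$, so the $i$th summand dominates as $\Lambda\to\infty$. Thus, for almost every $\xi$, if $\Lambda$ is large and then $\varepsilon$ is small, $P-r$ has the sign of $-\xi_i$ at $r_i$ for every $i$. Each sign change of $\xi_1,\dots,\xi_s$ gives a different periodic orbit, and there are $(s-1)/2$ sign changes on average. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smoothed}]
After the perturbation, a coefficient $c\ne0$ has a density $\rho$ for which $\rho^*$ equals $1/(2\delta|c|)$ on $[-(1+\delta)|c|,(1+\delta)|c|]$ and vanishes elsewhere. So $M(\rho)=1+1/\delta$, and Theorem~\ref{theo:symmetric} applies.
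\end{proof}

\end{document}
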